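\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Hom}{\on{Hom}} \nc{\RHom}{\on{RHom}} \nc{\Ext}{\on{Ext}}
\nc{\Sym}{\on{Sym}} \nc{\rk}{\on{rk}} \nc{\fib}{\on{fib}}
\nc{\cone}{\on{cone}} \nc{\Pol}{\on{Pol}}
\nc{\BA}{{\mathbb A}} \nc{\BC}{{\mathbb C}} \nc{\BG}{{\mathbb G}}
\nc{\BN}{{\mathbb N}} \nc{\BP}{{\mathbb P}} \nc{\BQ}{{\mathbb Q}}
\nc{\BZ}{{\mathbb Z}}
\nc{\CA}{{\mathcal A}} \nc{\CB}{{\mathcal B}} \nc{\CC}{{\mathcal C}}
\nc{\cD}{{\mathcal D}} \nc{\CF}{{\mathcal F}} \nc{\CG}{{\mathcal G}}
\nc{\CH}{{\mathcal H}} \nc{\CJ}{{\mathcal J}} \nc{\CK}{{\mathcal K}}
\nc{\CM}{{\mathcal M}} \nc{\CN}{{\mathcal N}} \nc{\CO}{{\mathcal O}}
\nc{\CP}{{\mathcal P}} \nc{\CR}{{\mathcal R}} \nc{\CS}{{\mathcal S}}
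\nc{\CV}{{\mathcal V}}
\nc{\fB}{{\mathfrak B}} \nc{\fE}{{\mathfrak E}} \nc{\fM}{{\mathfrak M}}
\nc{\fQ}{{\mathfrak Q}} \nc{\fT}{{\mathfrak T}} \nc{\fU}{{\mathfrak U}}
\nc{\fX}{{\mathfrak X}} \nc{\fY}{{\mathfrak Y}} \nc{\fZ}{{\mathfrak Z}}
\nc{\fg}{{\mathfrak g}} \nc{\fsl}{{\mathfrak{sl}}}
\nc{\bC}{{\mathbf C}} \nc{\bD}{{\mathbf D}} \nc{\bT}{{\mathbf T}}
\nc{\bE}{{\mathbf E}} \nc{\bF}{{\mathbf F}} \nc{\bK}{{\mathbf K}}
\nc{\bi}{{\mathbf i}} \nc{\bj}{{\mathbf j}} \nc{\bp}{{\mathbf p}}
\nc{\bq}{{\mathbf q}} \nc{\br}{{\mathbf r}} \nc{\bs}{{\mathbf s}}
\nc{\sA}{{\mathsf A}} \nc{\sE}{{\mathsf E}} \nc{\sF}{{\mathsf F}}
\nc{\sG}{{\mathsf G}} \nc{\sM}{{\mathsf M}}
\nc{\se}{{\mathsf e}} \nc{\sff}{{\mathsf f}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\wt}{\widetilde}

\begin{document}

\title[Quantum groups via Laumon stacks]
{Quantum groups and Verma modules via derived categories of Laumon stacks}
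\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Finkelberg made $U_v(\fsl_n)$ act on the localized
equivariant $K$-theory of Laumon spaces. We prove that the relations
of this action hold for functors between derived categories, over any
smooth curve, on the whole stack of flags of coherent sheaves, and on
analogous stacks for all symmetrizable Cartan matrices. This proves
their conjecture on the universal commutator relation. For Laumon
spaces we categorify the Verma module itself, by a semiorthogonal
decomposition into derived categories of quiver Hecke algebras. In the
affine case we disprove their conjecture that the structure sheaf lies
in the Verma submodule.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The starting point of this paper is a theorem of A.~Braverman and
M.~Finkelberg \cite[Theorem 2.12]{bf}. Let $\fQ_d$ be Laumon's space of
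flags of subsheaves of $\CO_{\BP^1}^{\oplus n}$ of degree $d$, based at
infinity. The correspondences which modify one member of a flag at one
point define an action of $U_v(\fsl_n)$ on the localized equivariant
$K$-theory of $\bigsqcup_d\fQ_d$, and one obtains the universal Verma
module.

The proof rests on a calculation at the fixed points of a torus. The
space $\fQ_d$ is open in the stack $\fZ$ of all based flags of coherent
sheaves, where such a calculation is not available. Nevertheless it is
conjectured in \cite[Conjecture 2.24]{bf} that the commutator relation
holds already on $\fZ$. The Serre relations on $\fZ$ are left open in
\cite[3.11]{bf}.

\subsection{}
Our main result, Theorem \ref{main}, establishes the relations for the
\emph{functors} defined by the correspondences. The commutator relation
becomes a pair of exact triangles with a common vertex, and the Serre
relations come from an action of the quiver Hecke algebra. No torus
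action is needed. The curve, the ranks of the sheaves and the
symmetrizable Cartan matrix are arbitrary.

Passing to $K$-theory, we obtain Conjecture 2.24 of \cite{bf} together
with the Serre relations on $\fZ$ (Corollary \ref{universal}). We also
obtain actions of $U_v(\fg)$ for all $\fg$ of finite or affine type
(Corollary \ref{Ktheory}).

The identification with the Verma module lifts to categories as well.
Let $\Lambda_d\subset\fQ_d$ be the locus of flags contained in the
constant flag; it contains all the fixed points. Theorem \ref{verma}
decomposes the equivariant derived category of $\fQ_d$ with supports in
$\Lambda_d$ into copies of the perfect derived category of the quiver
Hecke algebra, one for each character of the Cartan torus. In
particular, Lusztig's canonical basis is realized by indecomposable
complexes on $\fQ_d$.

For the moduli spaces of parabolic sheaves the same construction
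categorifies the Verma submodule $\CM'$ over
$U_v(\widehat\fsl_n)$, $n\geq2$. Conjecture 3.18 of \cite{bf} predicts
that $\CM'$ contains the structure sheaves. We show in Proposition
\ref{counter} that this fails for every $n\geq2$.

\subsection{}
The theorem of \cite{bf} was extended to quantum loop and toroidal
algebras by A.~Tsymbaliuk \cite{ts}, and to
$U_v(\widehat{\mathfrak{gl}}_n)$ by A.~Negu\c{t} \cite{n}. C.~Shen
\cite{s} identified the specializations of the nonlocalized $K$-theory
with dual Verma modules. These results concern the $K$-groups of finite
and affine Laumon spaces, and they use fixed points.

Categorical actions on coherent sheaves were constructed for quiver
varieties by S.~Cautis, J.~Kamnitzer and A.~Licata \cite{ckl}. The
closest predecessors of our triangles are those of Y.~Zhao \cite{z} for
sheaves on surfaces and of A.~Marian and A.~Negu\c{t} \cite{mn} for Quot
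schemes of curves. The latter paper treats flags $V_1\subset V_2$ with
$V_2$ a fixed bundle and $V_2/V_1$ of finite length, and it also derives
a semiorthogonal decomposition.

For flags of vector bundles, the idea that Hecke modifications should
generate a shifted quantum group belongs to the theory of Coulomb
branches \cite{bdghk,ft}. Quiver Hecke algebras have recently been
related to coherent sheaves in that theory by S.~Cautis and E.~Vasserot
\cite{cv}. Verma modules were categorified algebraically by G.~Naisse
and P.~Vaz \cite{nv}. R.~Rouquier has lectured on $2$-representations
on coherent sheaves over zastava spaces; we know of no written account,
and we do not claim that idea.

\subsection{}
To prove the commutator relation we realize both compositions as open
substacks of one master stack, and compute the local cohomology along
their complements. This is modelled on the variation of GIT quotients
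\cite{tha,hl}. To construct the quiver Hecke action we show that
morphisms between the relevant kernels are determined at a generic
configuration of points, so that no relation has to be checked. Our
treatment of nonsymmetric Cartan matrices is borrowed from \cite{gls}.

\subsection{Conventions}
We work over $\BC$. Stacks, fibre products and functors are derived.
We write $D(X)$ for the quasicoherent derived category of $X$, and
$K(X)$ for the Grothendieck group of perfect complexes. Both are
equivariant if a torus is given. Negative symmetric powers are zero.
The numbering of \cite{bf} is that of its arXiv version.

\section{Hecke correspondences and quiver Hecke algebras}

\subsection{}
We fix a finite quiver without loops, with vertex set $I$; an arrow $h$
goes from $h'$ to $h''$. To a vertex $i$ we attach a smooth connected
projective curve $\bC_i$ and an open subset $C_i\subset\bC_i$. The
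vertex is \emph{frozen} if $C_i=\emptyset$. To an arrow $h$ we attach an
effective divisor $Y_h\subset\bC_{h'}\times\bC_{h''}$, finite over both
factors. It defines an exact functor
$Y_h(\CG)=pr_{2*}(\CO_{Y_h}\otimes pr_1^*\CG)$. In the basic example all
curves coincide and every $Y_h$ is the diagonal.

A \emph{representation} $V$ consists of coherent sheaves $V_i$ on
$\bC_i$ and maps $Y_h(V_{h'})\to V_{h''}$. There is the usual triangle
\begin{equation}\label{rhom}
\RHom(V,V')\to\bigoplus_i\RHom(V_i,V'_i)\to
\bigoplus_h\RHom(Y_h(V_{h'}),V'_{h''}).
\end{equation}
For $d\in\BN^I$ let $\fT_d$ be the stack of representations $T$ such
that $T_i$ has length $d_i$ and is supported in $C_i$. It maps to the
product of symmetric powers $C^{(d)}=\prod_iC_i^{(d_i)}$. For $x\in C_i$
let $S_{i,x}$ be the skyscraper $\CO_x$ placed at the vertex $i$. Since
there are no loops, the stack of objects $S_{i,x}\otimes L$, with $L$ a
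line, is $C_i\times B\BG_m$.

We denote by $\sA$ one of two abelian categories. The first is the
category of representations. The second is the category of coherent
parabolic sheaves on $\bC\times\BP^1$, that is, of coherent sheaves on
the $n$-th root stack along $\bC\times0$, where $n\geq2$. In this case
we take the cyclic quiver with $n$ vertices, with all $C_i$ equal to
$C\subset\bC$ and all $Y_h$ diagonal. A parabolic sheaf on
$\bC\times\BA^1$ is a quasicoherent representation of this quiver. Thus
in both cases $\fT_d$ is open in the stack of objects of $\sA$ (see
\cite{tv}), and (\ref{rhom}) computes $\RHom$ to and from $S_{i,x}$.

\subsection{}
Let $\fU$ be an open substack of the stack of objects of $\sA$ such
that for every $S=S_{i,x}$:

(L1) $\Hom(S,V)=0=\Ext^2(V,S)$ for all $V\in\fU$;

(L2) in a nonsplit exact sequence $0\to V'\to V\to S\to0$ we have
$V'\in\fU$ if and only if $V\in\fU$.

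We allow a framing. Let $\Phi$ be a dg functor on $D^b(\sA)$ which
annihilates the objects of all $\fT_d$, and let $\Phi_0$ be an object of
its target. In practice $\Phi$ is zero or the restriction to infinity.
The stack $\fM$ of pairs $(V\in\fU,\ \Phi(V)\simeq\Phi_0)$ will be
called a \emph{Laumon stack}. In each diagram below a framing of one
object frames all the others, so we omit framings from the notation. A
torus $H$ may act on all the data.

We define perfect complexes on $\fM\times C_i$ by
$$\CA_i|_{(V,x)}=\RHom(V,S_{i,x}),\qquad
\CB_i|_{(V,x)}=\RHom(S_{i,x},V)[1].$$
By (L1) both have amplitude $[0,1]$. Their ranks $a_i,b_i$ are locally
constant.

\subsection{Examples}\label{examples}
(a) Take the quiver $1\to\dots\to n$ with diagonal $Y_h$ and the vertex
$n$ frozen. Let $\fU$ be the stack of flags of coherent sheaves
$0=V_0\subset V_1\subset\dots\subset V_n$ of any ranks on a curve $\bC$.
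By (\ref{rhom}),
\begin{equation}\label{AB}
\CA_i=(V_i/V_{i-1})^\vee,\qquad \CB_i=(V_{i+1}/V_i)\otimes T_\bC[-1].
\end{equation}
This gives (L1). A nonsplit extension of $S_{i,x}$ by a flag $V'$ is
obtained by enlarging $V'_i$ inside $V'_{i+1}$, which gives (L2).

(b) For any quiver, let $\fU$ be the stack of representations in vector
bundles. Again (L1) follows from (\ref{rhom}). If an extension of
$S_{i,x}$ by such a representation has torsion, the torsion splits it.
This gives (L2).

(c) Let $\fU$ be the stack of torsion free parabolic sheaves
$\dots\subset V_0\subset V_1\subset\dots$. The formulas (\ref{AB})
remain valid, and (L2) is checked as in (b).

\subsection{}
Let $\fE_i$ be the stack of exact sequences
$$0\to V'\to V\to S_{i,x}\otimes L\to0,\qquad V,V'\in\fM,$$
and let $\bp,\bq,\br$ be the maps recording $V,V',x$. By (L1) and (L2),
$\bp\times\br$ identifies $\fE_i$ with the space of lines in $\CA_i$,
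and then $L=\CO(1)$. Likewise $\bq\times\br$ identifies $\fE_i$ with the
space of lines in $\CB_i$, and then $L=\CO(-1)$. Both maps are therefore
proper and quasi-smooth (see \cite{j}). Hence the functors
$$E_{i,k}=(\bq\times\br)_*(L^k\otimes\bp^*(-)),\qquad
F_{i,k}=(\bp\times\br)_*(L^k\otimes\bq^*(-))$$
from $D(\fM)$ to $D(\fM\times C_i)$ preserve perfect complexes. In a
composition of such functors, the points of the curves already present
are treated as parameters.

\subsection{}\label{klr}
For a word $\bi=(i_1,\dots,i_m)$ of weight $d$, put
$C^\bi=C_{i_1}\times\dots\times C_{i_m}$. We view
$\Pol_d=\bigoplus_\bi\CO_{C^\bi}$ as a vector bundle on $C^{(d)}$. Let
$s_c$ be the transposition $(c,c+1)$. The \emph{quiver Hecke sheaf}
$\CR_d\subset{\mathcal E}nd(\Pol_d)$ is the sheaf of algebras generated
by:

(i) the functions on each $C^\bi$;

(ii) the operators $f\cdot(s_c-1)$ on $\CO_{C^\bi}$, where
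$i_c=i_{c+1}$ and $f$ is allowed a simple pole along $x_c=x_{c+1}$;

(iii) the operators $f\cdot s_c:\CO_{C^\bi}\to\CO_{C^\bj}$, where
$\bj=s_c\bi\ne\bi$ and $f$ lies in the ideal of the divisor
$\sum_{h:j_c\to j_{c+1}}Y_h$ in the variables $x_c,x_{c+1}$.

Suppose that $C_i=\BA^1$ for the unfrozen vertices, and
$Y_h=\{Q_h=0\}$. Then $R_d=\Gamma(\CR_d)$ is the quiver Hecke algebra of
\cite{kl,r}, in its faithful polynomial representation, for the
polynomials
$$Q_{ij}(x,y)=\prod_{h:i\to j}Q_h(x,y)\prod_{h:j\to i}Q_h(y,x).$$
We will use the basis theorem of \cite{kl,r}: the component of $R_d$
from $\bi$ to $\bj$ is free over $\BC[C^\bj]$, with one basis element
for each permutation taking $\bi$ to $\bj$, namely the product of the
crossings (ii), (iii) along a reduced expression.

Fix integers $k_i$, $i\in I$, and put
$$E_\bi=E_{i_m,k_{i_m}}\cdots E_{i_1,k_{i_1}},\qquad
F_\bi=F_{i_1,k_{i_1}}\cdots F_{i_m,k_{i_m}}.$$
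Taking the direct image along $C^\bi\to C^{(d)}$, we regard these as
functors from $D(\fM)$ to $D(\fM\times C^{(d)})$. We denote by $\Delta$
the diagonal of $C_i\times C_i$. Our main theorem is the following.

\begin{thm}\label{main}
Let $\fM$ be a Laumon stack, and $k,l\in\BZ$.

a) For $i\ne j$ we have $E_{i,k}F_{j,l}\simeq F_{j,l}E_{i,k}$.

b) There are exact triangles of functors
$D(\fM)\to D(\fM\times C_i\times C_i)$
$$\Psi^-\to\CK\to F_{i,l}E_{i,k},\qquad
\Psi^+\to\CK\to E_{i,k}F_{i,l}.$$
The functors $\Psi^-$ and $\Psi^+$ have finite filtrations whose
quotients are, respectively,
\begin{align*}
\CG&\mapsto\Delta_*(\CG\otimes\Sym^s\CA_i\otimes\Sym^t\CB_i^\vee
\otimes\det\CA_i)[-a_i],& s+t&=-k-l-a_i,\\
\CG&\mapsto\Delta_*(\CG\otimes\Sym^s\CB_i\otimes\Sym^t\CA_i^\vee
\otimes\det\CB_i)[-b_i],& s+t&=k+l-b_i.
\end{align*}

c) Over any affine open $U\subset C^{(d)}$, the multiplication by
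functions extends to an action of $\CR_d(U)$ on $\bigoplus_\bi E_\bi$
and on $\bigoplus_\bi F_\bi$. It is compatible with shrinking $U$.

All statements hold $H$-equivariantly, with $U$ assumed $H$-stable.
\end{thm}

Parts a) and b) come from the following construction.

\subsection{}
Fix $i,j$, and write $S=S_{i,x}\otimes L$, $S'=S_{j,y}\otimes L'$. Let
$\widehat\fX_{ij}$ be the stack of diagrams
$$S'[-1]\xrightarrow{\ \eta\ }V\xrightarrow{\ \xi\ }S,\qquad V\in\fM,$$
equipped with a null-homotopy of $\xi\eta$. Put $V'=\fib\xi$ and
$V''=\cone\eta$. The null-homotopy is equivalent to a lift
$\eta':S'[-1]\to V'$ of $\eta$, and also to an extension
$\xi'':V''\to S$ of $\xi$. We put
$$\wt V=\cone\eta'=\fib\xi''.$$
By (L1), the complexes $\RHom(S'[-1],V')$ and $\RHom(V'',S)$ have
amplitude in nonnegative degrees. Hence $\widehat\fX_{ij}$, which
classifies the pairs $(\xi,\eta')$, is affine of finite type over
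$\fM\times C_i\times C_j\times B\BG_m^2$. For the same reason the
conditions $\eta'\ne0$, $\xi''\ne0$ define an open substack
$\fX\subset\widehat\fX_{ij}$. This is our master stack.

\begin{lem}\label{master}
a) The open substack $\{\xi\ne0\}$ of $\fX$ is the fibre product of
$\fE_i$ and $\fE_j$ classifying $V\supset V'\subset\wt V$. The open
substack $\{\eta\ne0\}$ is the fibre product classifying
$V\subset V''\supset\wt V$.

b) If $i\ne j$, both open substacks coincide with $\fX$.

c) If $i=j$, the derived zero loci of $\xi$ and $\eta$ in $\fX$ are,
respectively, the total spaces of $\CB_i\otimes L^{-1}$ and
$\CA_i\otimes L$ over $\fM\times C_i\times B\BG_m$. On both of them
$x=y$, $L=L'$ and $\wt V=V$.
\end{lem}

\begin{proof}
If $\xi\ne0$, then $\xi''\ne0$ automatically. So the first open
substack classifies a surjection $\xi$ together with a nonsplit
extension $\eta'$ of $S'$ by its kernel. If $\eta\ne0$, then $\eta'\ne0$
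automatically. So the second one classifies a nonsplit extension $V''$
together with a surjection $\xi''$. Now a) follows from (L2).

On the derived zero locus of $\xi$ in $\widehat\fX_{ij}$, the
null-homotopy is simply a map $\theta:S'\to S$, and $\eta$ is arbitrary.
Here $\eta'=(\eta,\theta[-1])$, while $\xi''$ is the composition
$V''\to S'\to S$. Both are nonzero exactly when $\theta\ne0$, that is,
when $\theta$ is an isomorphism. This forces $i=j$, and identifies
$\wt V$ with $\fib(V''\to S')=V$.

On the derived zero locus of $\eta$ we again have a map $\theta$, and
$\xi$ is arbitrary. Here $\xi''=(\xi,\theta)$, while $\eta'$ is the
composition $S'[-1]\to S[-1]\to V'$. The last arrow is nonzero, since
$\xi$ has no section by (L1). So the condition is again that $\theta$ be
an isomorphism, and then $\wt V=\cone(S[-1]\to V')=V$. This proves b)
and c).
\end{proof}

\subsection{}
We prove Theorem \ref{main} a), b). By Lemma \ref{master}, the object
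$\wt V$ lies in $\fM$ at every point of $\fX$. So we have a map
$$\bs=(\wt V,x,y):\ \fX\to\fM\times C_i\times C_j.$$
A point of $\fX$ can be described as a three-step filtration of $\wt V$
with quotients $S[-1],V,S'$, that is, as a diagram
$S[-1]\to\wt V\to S'$ with a null-homotopy. This embeds $\fX$ as an open
substack in $\widehat\fX_{ji}$. Thus, locally on the target of $\bs$,
the stack $\fX$ is the quotient of a quasi-affine scheme of finite type
by $\BG_m^2$. Therefore $\bs_*$ commutes with colimits.

Put $\CK(\CG)=\bs_*(L^k\otimes L'^{\,l}\otimes\CG_V)$, where $\CG_V$ is
the inverse image of $\CG$ under the map recording $V$. By Lemma
\ref{master} a) and base change, restriction to the two open substacks
gives morphisms $\CK\to F_{j,l}E_{i,k}$ and $\CK\to E_{i,k}F_{j,l}$.
Their fibres $\Psi^-$ and $\Psi^+$ are obtained by inserting the local
cohomology of $\CO_\fX$ along $\{\xi=0\}$ and $\{\eta=0\}$. For $i\ne j$
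they vanish, which proves a).

Let $i=j$. We use Serre's theorem for derived projectivizations
\cite{j}. It says that if $\CA$ has amplitude $[0,1]$ and rank $a$, and
$\rho$ is the projection from the space of lines in $\CA$, then
$$\fib\big(\Sym^m\CA^\vee\to\rho_*\CO(m)\big)\simeq
\Sym^{-m-a}\CA\otimes\det\CA[-a],\qquad m\in\BZ.$$
These fibres are the graded components of the local cohomology of
$\Sym\CA^\vee$ along the zero section. We filter this graded module by
its submodules of degrees $\geq m$. The filtration is exhaustive, and
its quotients are direct images from the zero section.

Pull this back along the map $\xi$ from $\fX$ to the total space of
$\CA_i\otimes L$. We see that the local cohomology of $\CO_\fX$ along
$\{\xi=0\}$ has an exhaustive filtration whose quotients are the direct
images of
$$\Sym^s\CA_i\otimes\det\CA_i\otimes L^{s+a_i}[-a_i],\qquad s\geq0,$$
from the derived zero locus of $\xi$. By Lemma \ref{master} c), applying
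$\bs_*$ on this locus amounts to tensoring with
$\bigoplus_t\Sym^t\CB_i^\vee\otimes L^t$, taking the part of degree zero
in $L$, and applying $\Delta_*$. With the factor $L^{k+l}$ included, the
surviving terms are those with $s+t+a_i+k+l=0$. This is the required
filtration of $\Psi^-$.

For $\Psi^+$ we interchange $\CA_i\otimes L$ and $\CB_i\otimes L^{-1}$.
The surviving terms are those with $-s-t-b_i+k+l=0$. This proves b).

\subsection{}
Part c) will be pulled back from $\fT_d$. Let $\fT_\bi$ be the stack of
filtrations $T=T^0\supset\dots\supset T^m=0$ with
$T^{c-1}/T^c=S_{i_c,x_c}\otimes L_c$. Let $\CH_\bi\in D(\fT_d)$ be the
direct image of its structure sheaf.

Let $\fB$ be the stack of collections $(T_i)$ of sheaves of lengths
$d_i$ on $C_i$, and let $\pi:\wt\fB\to\fB$ be the stack of such
collections with a complete flag in each $T_i$. Both stacks are smooth.
\'Etale locally, $\pi$ is the Grothendieck--Springer map for the group
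$\prod GL_{d_i}$. The stack $\fT_d$ is the total space over $\fB$ of the
complex of vector bundles
$$\CN=\bigoplus_h\RHom(Y_h(T_{h'}),T_{h''})=
\bigoplus_h\,[N_h\to N_h(Y_h)],$$
placed in degrees $0,1$. Here $N_h=\Hom_\BC(H^0(T_{h'}),H^0(T_{h''}))$
is viewed as a sheaf of finite length on $C_{h'}\times C_{h''}$, and the
differential is the equation of $Y_h$. Similarly, $\fT_\bi$ is the total
space over $\wt\fB$ of the subcomplex $\CN_\bi\subset\pi^*\CN$ formed by
the subbundles of maps preserving the filtration. We let an auxiliary
group $\BG_m$ act by dilations of $\CN$.

\begin{lem}\label{generic}
Over an open subset $U\subset C^{(d)}$, a $\BG_m$-equivariant morphism
$\CH_\bi\to\CH_\bj$ is determined by its restriction to any dense open
subset of $U$.
\end{lem}

\begin{proof}
Let $St=\wt\fB\times_\fB\wt\fB$ be the Steinberg stack over $U$. Its
irreducible components are numbered by the Weyl group. Each has the
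expected dimension and dominates $U$. So $St$ is a classical local
complete intersection, and a section of a vector bundle on $St$ is
determined by its restriction to a dense open subset of $U$.

Put $\CS=\Sym\CN^\vee$ and $\CS_\bi=\Sym\CN_\bi^\vee$. Then $\CH_\bi$ is
the graded $\CS$-module $\pi_*\CS_\bi$. Since $\pi$ is proper of
relative dimension zero, $\pi^!=\omega_\pi\otimes\pi^*$ for a line
bundle $\omega_\pi$. By adjunction and base change,
$$\RHom_{\BG_m}(\CH_\bi,\CH_\bj)=
R\Gamma\big(St,\ \omega_\pi\otimes
R{\mathcal H}om_\CS(\CS_\bi,\CS_\bj)^{\BG_m}\big).$$
Here $\CS_\bi$ and $\omega_\pi$ come from the first factor, and
$\CS_\bj$ from the second.

Let $\CJ$ be the kernel of $\CN^\vee\to\CN_\bi^\vee$, a complex of
vector bundles in degrees $-1,0$. The module $\CS_\bi$ has the Koszul
resolution $\CS\otimes\Sym(\CJ[1])$. Hence the invariant part of
$R{\mathcal H}om_\CS(\CS_\bi,\CS_\bj)$ is represented by a complex whose
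underlying graded sheaf is
$$\prod_{k\geq0}{\mathcal H}om\big(\Sym^k(\CJ[1]),\,
\Sym^k\CN_\bj^\vee\big).$$
The complex $\Sym^k(\CJ[1])$ lies in degrees $\leq-k$. The complex
$\Sym^k\CN_\bj^\vee$ lies in degrees $\geq-\min(k,r)$, where $r$ is the
rank of the term of $\CN_\bj$ of degree $1$. So the product is finite in
each degree, and it is a complex of vector bundles in degrees $\geq0$.
Consequently $\Hom_{\BG_m}(\CH_\bi,\CH_\bj)$ embeds in the sections of a
vector bundle on $St$, compatibly with restriction.
\end{proof}

\subsection{}
We prove Theorem \ref{main} c). Consider the dense open subset of
$C^{(d)}$ where the points of each colour are distinct and no pair of
points lies on a divisor $Y_h$. Over it $\CN$ is acyclic, and
$\fT_\bi=\fT_d\times_{C^{(d)}}C^\bi$. So there $\bigoplus\CH_\bi$ is the
inverse image of $\Pol_d$, and $\CR_d$ acts on it. By Lemma
\ref{generic}, this action extends over $U$ as soon as each of the
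generators (i)--(iii) of \ref{klr} extends $\BG_m$-equivariantly. For
(i) this is clear.

For (ii), forgetting $T^c$ gives a map $\fT_\bi\to\fT'$. It is a base
change of the Grothendieck--Springer map for sheaves of length $2$.
Hence the direct image of $\CO_{\fT_\bi}$ is
$\CO_{\fT'}\otimes_{\CO_{C^\bi/s_c}}\CO_{C^\bi}$. The operator
$f\cdot(s_c-1)$ is linear over $\CO_{C^\bi/s_c}$, so it acts on this
sheaf.

For (iii), let $\fT_0$ be the total space of
$\CN_0=\CN_\bi\cap\CN_\bj$. Put $N=L_c^{-1}\otimes L_{c+1}$, the lines
being numbered according to $\bj$. Then
$$\CN_\bj/\CN_0=\bigoplus_{h:j_c\to j_{c+1}}[N\to N(Y_h)].$$
The total space of one summand is the hypersurface $Q_hy=0$ in the total
space of $N$, where $y$ is the fibre coordinate and $Q_h$ is the
equation of $Y_h$. Multiplication by $Q_h$ is a map
$\CO_{\{y=0\}}(-Y_h)\to\CO_{\{Q_hy=0\}}$. We take the product of these
maps over $h$ and pull it back to $\fT_\bj$. This gives the last arrow
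in
$$\CO_{\fT_\bi}\to\CO_{\fT_0}\xrightarrow{\ f\ }
\CO_{\fT_0}\big(-\textstyle\sum_h Y_h\big)\to\CO_{\fT_\bj},$$
where the first arrow is the restriction. Generically the composition is
$f\cdot s_c$, as required. Thus $\CR_d(U)$ acts on $\bigoplus\CH_\bi$.
By uniqueness, the action is compatible with $H$ and with shrinking $U$.

Finally, let $\fE_d$ be the stack of sequences $0\to V'\to V\to T\to0$
with $V,V'\in\fM$ and $T\in\fT_d$. By (L2),
$$\fE_{i_1}\times_\fM\dots\times_\fM\fE_{i_m}=
\fE_d\times_{\fT_d}\fT_\bi.$$
By base change, both $E_\bi$ and $F_\bi$ are given by the correspondence
$\fE_d$, with kernel the inverse image of
$\CH_\bi\otimes\bigotimes_i(\det H^0(T_i))^{k_i}$. The second factor
does not depend on $\bi$. This finishes the proof of Theorem \ref{main}.

\subsection{}\label{balanced}
We now pass to $K$-theory. Let all $\bC_i=\BP^1$, with $C_i=\BA^1$ for
the unfrozen vertices. Let $H=\bT\times\BC^*$, where $\bT$ acts
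trivially on the curves, and let $v$ be the tautological character of
$\BC^*$. Assume that the coordinate $z_i$ has weight $v_i^{-2}$, where
$v_i=v^{\la i,i\ra}$ and $\la i,i\ra>0$, and that the $Q_h$ are
homogeneous. For $i\ne j$ define $\la i,j\ra$ by requiring that
$\prod_{h:i\to j}Q_h$ have weight $v^{2\la i,j\ra}$. We extend
$\la\, ,\ra$ bilinearly to $\BZ^I$, and put
$(d,d')=\la d,d'\ra+\la d',d\ra$.

On the unfrozen vertices, $c_{ij}=2(i,j)/(i,i)$ is the Cartan matrix of
a symmetrizable Kac--Moody algebra $\fg$. Every such matrix occurs: for
each pair of adjacent vertices take one arrow, with
$Q_h=z_i^{-c_{ij}}-z_j^{-c_{ji}}$.

Let $\fM=\bigsqcup_{d\in\BZ^I}\fM_d$, where $\fE_i$ leads from $\fM_d$
to $\fM_{d+i}$. We call $\fM$ \emph{balanced} if the ranks $a_i=-b_i$
are constant, and there are characters $\lambda_i,\mu_i$ of $H$ such
that on $\fM_d\times\BA^1$
\begin{equation}\label{dets}
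\det\CA_i\simeq\lambda_i^2v^{2\la d,i\ra}\CO,\qquad
\det\CB_i\simeq\mu_i^2v^{-2\la i,d\ra}\CO.
\end{equation}

For instance, take Example \ref{examples} (b), with bundles $V_j$ of
fixed ranks $r_j$ trivialized at $\infty$, and $d_j=-\deg V_j$. A line
bundle on $\fM_d\times\BP^1$ is determined by its degree and its
restriction to $\infty$. So $\det V_j|_{\BA^1}$ is a fixed character
times $v_j^{-2d_j}$, and (\ref{dets}) follows from (\ref{rhom}) after
passing to a cover of $H$. Moreover $a_i+b_i=\sum_jc_{ji}r_j-w_i$, where
$w_i\geq0$ is the contribution of the frozen vertices and can be
prescribed arbitrarily. So there are balanced stacks with all $r_j>0$
for every $\fg$ of finite or affine type.

For a balanced stack put
$M_d=K(\fM_d)\otimes_{\BZ[v^{\pm1}]}\BQ(v)$. For a perfect complex $\CG$
on $\fM\times C_i$ we set $\int\CG=(1-v_i^{-2})^{-1}[\CG|_{z_i=0}]$. By
the Koszul resolution of the origin, this is the class of the direct
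image along $\BA^1$ whenever the latter is perfect. It also agrees with
the direct image defined by localization. Put
$$\se_i=\int E_{i,-a_i},\qquad \sff_i=\int F_{i,0},$$
and define operators on $M_d$ by
$$\bE_i=\lambda_i^{-1}v^{-\la d,i\ra}\se_i,\qquad
\bF_i=(-1)^{a_i}\mu_i^{-1}v_i^{-2}v^{\la i,d\ra}\sff_i,\qquad
\bK_i=\lambda_i\mu_i^{-1}v^{(i,d)}.$$

\begin{cor}\label{Ktheory}
For a balanced Laumon stack, the operators $\bE_i,\bF_i,\bK_i^{\pm1}$
define an action of $U_v(\fg)$ on $\bigoplus_dM_d$.
\end{cor}

\begin{proof}
The relations with $\bK_i$ hold by definition. For $k+l=-a_i=b_i$, each
filtration in Theorem \ref{main} b) has the single quotient $s=t=0$.
Since $[\Delta_*\CG|_{(0,0)}]=(1-v_i^{-2})[\CG|_0]$, we get on $M_d$
\begin{equation}\label{comm}
\se_i\sff_j-\sff_j\se_i=\delta_{ij}(-1)^{a_i}\,
\frac{\lambda_i^2v^{2\la d,i\ra}-\mu_i^2v^{-2\la i,d\ra}}{1-v_i^{-2}}.
\end{equation}
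The products $\bE_i\bF_j$ and $\bF_j\bE_i$ are obtained from
$\se_i\sff_j$ and $\sff_j\se_i$ by the same factor
$(-1)^{a_j}v_j^{-2}\lambda_i^{-1}\mu_j^{-1}
v^{\la j,i\ra+\la j,d\ra-\la d,i\ra}$. Hence
$[\bE_i,\bF_j]=\delta_{ij}(\bK_i-\bK_i^{-1})/(v_i-v_i^{-1})$.

It remains to prove the Serre relations. In the standard grading of
$R_d$, the variable $z_i$ has degree $(i,i)$ and a crossing of $i$ and
$j$ has degree $-(i,j)$. By \cite{kl,r}, the Grothendieck group of
finitely generated graded projective modules over the $R_d$ is Lusztig's
integral form $U_\BZ^+$, the projective attached to a word going to the
corresponding monomial.

Put $\sigma(\bi)=\sum_{c<c'}\la i_c,i_{c'}\ra$. The crossing from
$(\dots i,j\dots)$ to $(\dots j,i\dots)$ has weight $v^{2\la j,i\ra}$.
So after twisting each $E_\bi$ by $v^{-\sigma(\bi)}$, an element of
$R_d$ of standard degree $N$ acts with weight $v^{-N}$. For a perfect
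complex $\CG$, Theorem \ref{main} c) therefore gives an additive functor
on graded projective modules, compatible with shifts, which sends the
projective attached to $\bi$ to $v^{-\sigma(\bi)}E_\bi\CG$. Thus the
classes of these complexes satisfy the Serre relations.

Restrict them to $0\in C^{(d)}$. The fibre of $C^\bi$ over $0$ is the
spectrum of the coinvariant algebra, whose character does not depend on
$\bi$. So, up to a nonzero factor in $\BQ(v)$ independent of $\bi$, we
obtain $v^{-\sigma(\bi)}\se_{i_m}\cdots\se_{i_1}[\CG]$. Up to a monomial
independent of $\bi$, this is $\bE_{i_m}\cdots\bE_{i_1}[\CG]$. The same
argument applies to $F_\bi$ and $\bF_{i_1}\cdots\bF_{i_m}$.
\end{proof}

\section{Laumon spaces and Verma modules}

\subsection{}
Let $\bC=\BP^1$, with a coordinate $z$ of weight $v^{-2}$. Let $\bT$ act
on a vector space with basis $w_1,\dots,w_n$ by the characters
$t_1^2,\dots,t_n^2$; one may impose $t_1\cdots t_n=1$. Let
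$\fZ=\bigsqcup\fZ_d$ be the stack of flags of coherent sheaves
$V_1\subset\dots\subset V_n$ whose restriction to $\infty$ is identified
with the flag $W_i=\on{span}(w_1,\dots,w_i)$. Here $d_i=-\deg V_i$ and
$d_0=0$.

This is a Laumon stack by \ref{examples} (a). Any flag $V$ is filtered
by representations of the form $0\to\dots\to0\to\CG=\dots=\CG$. For
these, $\RHom(-,V)$ is an $\RHom$ of sheaves on the curve, and so
$\Ext^2(V,V)=0$. Thus $\fZ$ is smooth. So is $\fE_i$, which is a stack
of flags with one more step. Hence they coincide with the classical
stacks of \cite{bf}.

The sheaf $V_i/V_{i-1}$ has rank $1$. As in \ref{balanced}, its
determinant over $\BA^1$ is the character $t_i^2v^{2d_{i-1}-2d_i}$. By
(\ref{AB}), $\fZ$ is balanced with
\begin{equation}\label{typeA}
a_i=1,\qquad\lambda_i=t_i^{-1},\qquad\mu_i=t_{i+1}^{-1}v^{-1},\qquad
\bK_i=t_{i+1}t_i^{-1}v^{2d_i-d_{i-1}-d_{i+1}+1}.
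\end{equation}
The map $\bq$ is proper, because $V'_{i+1}/V'_i$ has no torsion near
$\infty$. So $\se_i=\bq_*(L^{-1}\otimes\bp^*)$ and
$\sff_i=\bp_*\bq^*$, where $\bp_*=\int(\bp\times\br)_*$. Corollary
\ref{Ktheory} and (\ref{comm}) give the following.

\begin{cor}\label{universal}
The correspondences $\fE_i$ define an action of $U_v(\fsl_n)$ on
$\bigoplus_dK(\fZ_d)\otimes_{\BZ[v^{\pm1}]}\BQ(v)$. In particular, the
operators
$$e_i=-t_it_{i+1}v^{d_{i-1}-d_{i+1}}\bq_*(L^{-1}\otimes\bp^*),\qquad
f_i=\bp_*\bq^*$$
satisfy $e_if_i-f_ie_i=(\bK_i-\bK_i^{-1})/(v-v^{-1})$.
\end{cor}

\subsection{Remark}\label{duality}
In \cite[2.19]{bf} direct images are evaluated using the symmetric
algebras of the tangent spaces, rather than the cotangent spaces. So
they are the conjugates of the ordinary direct images by the duality
$\CG\mapsto\CG^\vee$. This duality inverts $L$, $t_i$ and $v$, and it
preserves $(\bK_i-\bK_i^{-1})/(v-v^{-1})$. It turns our $e_i,f_i$ into
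the operators of \cite[2.8, 2.23]{bf}. With this convention, the last
assertion of Corollary \ref{universal} for $n=2$ is precisely
\cite[Conjecture 2.24]{bf}. The Serre relations in the first assertion
are those asked for in \cite[3.11]{bf}.

\subsection{}
The Laumon space $\fQ=\bigsqcup\fQ_d$ is the open substack of $\fZ$
where $V_n$ is a trivial bundle. It is again a balanced Laumon stack.
The space $\fQ_d$ is empty unless $d\geq0$, and $\fQ_0$ is the point
$W_\bullet\otimes\CO$. Let $\Lambda_d\subset\fQ_d$ be the closed subset
where $V_i\subset W_i\otimes\CO$ for all $i$.

We write $\sE_{i,k},\sF_{i,k}$ for the functors $E_{i,k},F_{i,k}$
followed by the direct image along $\BA^1$, and we put
$\sE_i=\sE_{i,-1}$. Since $\bq$ is proper,
$$\CV_\bi=\sE_{i_m}\cdots\sE_{i_1}(\CO_{\fQ_0})$$
is a bounded equivariant coherent complex on $\fQ_d$, supported in
$\Lambda_d$. Let $\cD_d$ be the thick subcategory generated by the
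objects $\CV_\bi\otimes v^k$, $k\in\BZ$. Finally, put
$\alpha_i=t_{i+1}^2t_i^{-2}$. These characters are independent, so we
can fix a total order on the group of characters of $\bT$ in which all
$\alpha_i<1$.

\begin{thm}\label{verma}
a) The action of Theorem \ref{main} c) induces an isomorphism
$$R_d\ \xrightarrow{\ \sim\ }\ \bigoplus_{\bi,\bj}
\Ext^\bullet_{\fQ_d}(\CV_\bi,\CV_\bj)^\bT,$$
and every weight of $\bT$ in $\Ext^\bullet(\CV_\bi,\CV_\bj)$ is a
product of some of the $\alpha_i$. Thus $\cD_d$ is equivalent to the
category of perfect complexes of graded $R_d$-modules, and
$\Hom(\cD_d\otimes\chi,\cD_d\otimes\chi')=0$ for $\chi>\chi'$.

b) The bounded derived category of $H$-equivariant coherent sheaves on
$\fQ_d$ with supports in $\Lambda_d$ has a semiorthogonal decomposition
$\la\,\cD_d\otimes\chi\,\ra_\chi$, where $\chi$ runs through the
characters of $\bT$.
\end{thm}

By b), $\bigoplus_dK(\fQ_d\text{ on }\Lambda_d)$ is obtained from
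$U^+_\BZ$ by extending scalars to the representation ring of $H$. Up to
monomials, $[\CV_\bi]$ corresponds to $\bE_{i_m}\cdots\bE_{i_1}$. By
\cite{vv,r}, the indecomposable summands of the $\CV_\bi$ correspond, up
to monomials, to the canonical basis. Since $\Lambda_d$ contains all the
fixed points, localization recovers the universal Verma module of
\cite{bf}.

\subsection{}\label{proofa}
We prove a). The relative tangent complex of $\bq$ has class
$v^2+\CB_i\otimes L^{-1}-1$, of rank $-1$. Hence
$\bq^!=v^{-2}(\det\CB_i)^{-1}\otimes L^{-1}\otimes\bq^*[-1]$, and the
right adjoint of $\sE_i$ is
$$\sG_i=v^{-2}\mu_i^{-2}v^{2\la i,d\ra}\,\sF_{i,0}[-1]
\qquad\text{on }D(\fQ_d).$$
By Theorem \ref{main} a), b), we have
$\sG_i\sE_j\simeq v^{2\la i,j\ra}\sE_j\sG_i$ for $i\ne j$, while
$\sG_i\sE_i$ has a filtration with the three quotients
\begin{equation}\label{three}
\BC[z]\otimes\on{Id},\qquad v^{2\la i,i\ra}\sE_i\sG_i,\qquad
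\bK_i^2\,\BC[z]\otimes\on{Id}[-1].
\end{equation}
These isomorphisms and filtrations are linear over the coordinate $z$ of
the functor $\sE$.

We have $\RHom(\CV_\bi,\CV_\bj)=
\sG_{i_1}\cdots\sG_{i_m}\sE_{j_m}\cdots\sE_{j_1}(\CO_{\fQ_0})$. Move the
functors $\sG$ to the right one after another, using
$\sG_i(\CO_{\fQ_0})=0$. We obtain a finite filtration whose quotients
are numbered by a permutation $w$ taking $\bi$ to $\bj$ and a subset
$J\subset\{1,\dots,m\}$. The subset records the letters for which the
third quotient in (\ref{three}) was used. The quotient attached to
$(w,J)$ is $\BC[z_1,\dots,z_m][-|J|]$, twisted by a character whose
restriction to $\bT$ is $\prod_{c\in J}\alpha_{i_c}$.

This proves the assertion about weights. The $\bT$-invariant part comes
from $J=\emptyset$, so it lies in degree $0$ and is free over
$\BC[z_1,\dots,z_m]$. Its generator attached to $w$ has weight
$$\prod_{c<c',\ w(c)>w(c')}v^{2\la i_{c'},i_c\ra}.$$
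This is also the weight of the basis element of $R_d$ attached to $w$ in
\ref{klr}. So the two algebras in a) have the same character, with
finite-dimensional weight spaces.

Both algebras are torsion free over $\BC[C^{(d)}]$. Over the fraction
field, $R_d$ becomes the full endomorphism algebra of $\Pol_d$ by Galois
theory, and so it becomes simple. Hence our homomorphism is injective,
and therefore bijective. The description of $\cD_d$ follows by the usual
tilting equivalence.

\subsection{}
We prove b), at first without equivariance. Let $\CC\subset D(\fQ)$ be
the smallest stable subcategory which is closed under colimits and
contains all $\CV_\bi$. It is preserved by $\sE_{i,-1}$ by definition,
and by $\sF_{i,0}$ according to \ref{proofa}. Let $\sM_i$ be the functor
of tensoring with $\Gamma(\BA^1,V_i/V_{i-1})$. We show by induction on
$i$ that $\CC$ is preserved by $\sM_i$ and by all $\sE_{i,k}$ with
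$k\geq-1$.

The line bundle $V_1$ is trivial on $\fQ\times\BA^1$, so $\sM_1$
preserves $\CC$. Suppose that $\sM_i$ does. The exact sequence
$$0\to\Gamma(\BA^1,V'_i/V_{i-1})\to\Gamma(\BA^1,V_i/V_{i-1})\to L\to0$$
on $\fE_i$ gives a triangle
$\sM_i\sE_{i,k}\to\sE_{i,k}\sM_i\to\sE_{i,k+1}$. Hence all $\sE_{i,k}$
with $k\geq-1$ preserve $\CC$. Now apply Theorem \ref{main} b) with
$k=l=0$, and take the direct image along $\BA^2$. Here $\Psi^-=0$. By
(\ref{AB}), $\Psi^+$ becomes a functor with a two-step filtration, whose
quotients are $\sM_i[1]$ and $\sM_{i+1}$. Since $\sE_{i,0}$, $\sF_{i,0}$
and $\sM_i$ preserve $\CC$, so does $\sM_{i+1}$. This completes the
induction.

Let $\fY_\bi$ be the part of
$\fE_{i_1}\times_\fQ\dots\times_\fQ\fE_{i_m}$ which starts at $\fQ_0$,
and let $\rho:\fY_\bi\to\fQ_d$ be the last projection. We have shown
that $\rho_*(L_1^{k_1}\otimes\dots\otimes L_m^{k_m})\in\CC$ whenever all
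$k_c\geq0$. The scheme $\fY_\bi$ is a tower whose $c$-th step is,
locally on its base, closed in some $\BP^r\times\BA^1$, with
$L_c=\CO(1)$. The bundles $\CO,\dots,\CO(r)$ generate $D(\BP^r)$, so our
monomials in the $L_c$ generate $D(\fY_\bi)$. Therefore $\CC$ contains
$\rho_*\rho^*\CG=\CG\otimes\rho_*\CO$ for every $\CG$.

The support of the perfect complex $\rho_*\CO$ is the image of $\rho$.
These images cover $\Lambda_d$, because for $V\in\Lambda_d$ the quotient
$(W_\bullet\otimes\CO)/V$ has a composition series with factors
$S_{i,x}$. By Thomason's theorem \cite{tho}, the thick tensor ideal
generated by a perfect complex contains all perfect complexes supported
in its support. So $\CC$ contains every perfect complex supported in
$\Lambda_d$.

Now let $\CG$ be an equivariant perfect complex supported in
$\Lambda_d$. There is a triangle $\CG'\to\CG\to\CG''$ in which $\CG'$ is
generated under colimits and shifts by the twists of the $\CV_\bi$ by
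characters of $H$, and $\CG''$ is right orthogonal to all these twists.
Forgetting the equivariance, $\CG''$ both lies in $\CC$ and is right
orthogonal to $\CC$. Hence $\CG''=0$. Since $\CG$ is compact, it lies in
the thick subcategory generated by the twists of the $\CV_\bi$, by
\cite{nee}. Finally, the categories $\cD_d\otimes\chi$ are
semiorthogonal and idempotent complete, so their triangulated envelope
is already thick. Theorem \ref{verma} is proved.

\section{Parabolic sheaves and affine Verma modules}

\subsection{}
Let $n\geq2$, and let $\CP_d$ be the moduli space of torsion free
parabolic sheaves $\CF_\bullet$ of rank $n$ and degree $d$ on
$\BP^1\times\BP^1$, framed along
$\bD_\infty=\BP^1\times\infty\cup\infty\times\BP^1$; see \cite[3.1]{bf}.
The torus $\bT$ now includes the dilations of the second factor, whose
coordinate has weight $u^{-2}$. We put $t_{k+n}=ut_k$. Then
$\CF_k/\CF_{k-1}$ is a sheaf on $\bC$ of rank $1$ and degree
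$d_{k-1}-d_k$, whose fibre at $\infty$ has weight $t_k^2$.

By \ref{examples} (c), $\CP=\bigsqcup\CP_d$ is a balanced Laumon stack
with the data (\ref{typeA}). Its derived structure is trivial, since the
obstruction spaces $\Ext^2(\CF_\bullet,\CF_\bullet(-\bD_\infty))$
vanish. The derived structure of the correspondences is trivial too,
since they have the expected dimension by \cite[3.2]{bf}.

The argument of \ref{proofa} used only the following facts: the formulas
(\ref{typeA}); the properness of $\bq$; the independence of the
$\alpha_i$; and that the space of degree $d$ is a point for $d=0$ and is
empty for $d\not\geq0$. All of them hold for $\CP$. So we obtain the
following.

\begin{thm}
For every $n\geq2$, Theorem \ref{main}, Corollary \ref{Ktheory} and
Theorem \ref{verma} a) hold for $\CP$, with $\fg=\widehat\fsl_n$.
\end{thm}

\subsection{}
Let $\CM$ be the fully localized equivariant $K$-theory of $\CP$, and
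let $\CM'\subset\CM$ be the Verma submodule generated by
$[\CO_{\CP_0}]$. It is spanned by the classes of the objects of the
categories $\cD_d$. Conjecture 3.18 of \cite{bf} asserts that
$[\CO_{\CP_d}]\in\CM'$.

Let $\Theta$ be the line bundle
$\bigotimes_{k=1}^n\det R\Gamma(\CF_k)^{-1}$. Up to a character, it is
the inverse of the determinant bundle of \cite[3.12]{bf}. The duality of
\ref{duality} permutes the powers of $\Theta$, so the next statement
holds in either convention.

\begin{prop}\label{counter}
Let $n\geq2$ and $\delta=(1,\dots,1)$. For no $m\in\BZ$ does the class
of $\Theta^m$ on $\CP_\delta$ lie in $\CM'$. In particular,
$[\CO_{\CP_\delta}]\notin\CM'$.
\end{prop}

\begin{proof}
We construct a linear form on $\CM_\delta$ which annihilates the images
of all $\se_i$, and hence annihilates $\CM'_\delta$.

The fixed points of $\CP$ are the monomial subsheaves of the sheaf
$\CF^0_\bullet\in\CP_0$; see \cite{ts,n}. In degrees $\leq\delta$ the
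quotient $\CF^0_\bullet/\CF_\bullet$ is a sum of strings
$s\to s+1\to\cdots$ at the point $0\in\bC$, with disjoint sets of
vertices. A fixed point of $\CP_\delta$ is thus given by the nonempty
set $J\subset\BZ/n\BZ$ of the starting points of the strings. For
$k\in\BZ$ let $k^-$ be the largest integer $<k$ whose residue lies in
$J$. Then the line $H^0(\CF^0_{k-1}/\CF_{k-1})$ has weight $t_{k^-}^2$.

Let $0\leq i<n$. The fixed points of $\CP_{\delta-i}$ are the sets
containing $i+1$ but not $i$. Over $J\in\CP_\delta$ the correspondence
$\fE_i$ has a fixed point only if $i+1\in J$. This point is unique, and
$\bp$ maps it to $J\setminus\{i\}$. Put $s=(i+1)^-$. At this point
$L=t_s^2$, and the derived fibre of $\CF_{i+1}/\CF_i$ at $0$ has
character $t_{i+1}^2-(1-v^{-2})(t_{i+1}^2-t_s^2)$. By (\ref{AB}), the
relative tangent complex of $\bq$ has character
$v^2+\CB_iL^{-1}-1=-t_{i+1}^2t_s^{-2}$. Writing $y_k=t_k^{-2}$, we get
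from the fixed point formula
$$(\se_i\CG)|_J=\begin{cases}
(y_{(i+1)^-}-y_{i+1})\,\CG|_{J\setminus\{i\}}&\text{if }i+1\in J,\\
0&\text{otherwise.}\end{cases}$$

Define
$$\varphi(\CG)=\sum_{J\ne\emptyset}(-1)^{|J|}\,\CG|_J\,
\prod_{k=1}^n(y_{k^-}-y_k)^{-1}.$$
If $J$ contains $i+1$ but not $i$, then adding $i$ to $J$ changes $k^-$
only for $k\equiv i+1$. In $\varphi(\se_i\CG)$ the factor with $k=i+1$
cancels. So the terms of $J$ and $J\cup\{i\}$ are opposite, and
$\varphi(\se_i\CG)=0$.

In $\varphi(\Theta^m)$ only the terms with $|J|=1$ have a pole at $u=1$.
For $J=\{s\}$ we have $y_{s^-}-y_s=(u^2-1)y_s$. At $u=1$ the weight of
$\Theta|_J$ is $y_s^{-n}$, up to a character independent of $J$. So, up
to a monomial,
$$\big((u^2-1)\varphi(\Theta^m)\big)\big|_{u=1}=
-\sum_{s=1}^n\frac{y_s^N}{\prod_{k\ne s}(y_s-y_k)},\qquad N=-1-mn.$$
This divided difference vanishes only for $0\leq N\leq n-2$, whereas
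$N\equiv-1\pmod n$. It is homogeneous in the $y_k$, so it remains
nonzero if we impose $t_1\cdots t_n=1$. Hence $\varphi(\Theta^m)\ne0$.
\end{proof}

\subsection{Concluding remarks}
Proposition \ref{counter} also contradicts
\cite[Proposition 3.19]{bf}, which places the inverse determinant bundle
in $\CM'$. The proof given there identifies $f_i$ with its homological
counterpart by the Riemann--Roch theorem, and this step omits the Todd
class of $\bq$.

We do not describe the categorical complement of $\CM'$. In view of
\cite{n}, one expects it to be governed by the Heisenberg subalgebra of
$U_v(\widehat{\mathfrak{gl}}_n)$. Outside the finite and affine types
$A$ we have proved the relations, but we have not determined the
structure of the modules of Corollary \ref{Ktheory}; in particular, we
do not claim that they are Verma modules.

\end{document}
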